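\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the Johnston--Siegel persistence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnston and Siegel proved that a mass-action system with bounded solutions is persistent if its siphons are weakly dynamically non-emptiable. We give a proof of about one page, starting from the definitions. It uses no Farkas lemma, no theory of $\omega$-limit sets and no induction over faces. We integrate the reaction rates along an approach to the boundary and obtain a solution of three inequalities. The hypothesis then lets us halve the norm of a shortest solution, which is absurd. The same proof gives uniform lower bounds for time-dependent power-law kinetics and needs the hypothesis only for drainable siphons.
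\end{abstract}

\section{The theorem}

Inequalities between vectors are entrywise, $\mathbf 1$ is the all-ones vector, and $\|\cdot\|$ is the $\ell^1$ norm.

Consider species $1,\dots,m$ and reactions $\alpha_i\to\beta_i$ for $i=1,\dots,r$, where $\alpha_i,\beta_i\in\mathbb Z_{\ge0}^m$. Species $k$ is a \emph{reactant} of reaction $i$ if $\alpha_{ik}>0$, and a \emph{product} if $\beta_{ik}>0$. Let $\Gamma$ be the matrix with columns $\beta_i-\alpha_i$. The mass-action system with rate constants $\kappa_i>0$ is
\begin{equation}\label{ode}
\dot x=\Gamma R(x),\qquad R_i(x)=\kappa_i\prod_{k=1}^m x_k^{\alpha_{ik}}.
\end{equation}

A nonempty set $I$ of species is a \emph{siphon}, or semi-locking set, if every reaction with a product in $I$ has a reactant in $I$. It is \emph{critical} if no nonzero $c\ge0$ with support contained in $I$ satisfies $c^T\Gamma=0$.

Write $i\prec_I j$ if $\alpha_{ik}\ge\alpha_{jk}$ for all $k\in I$, with at least one inequality strict. Given $\epsilon>0$ and a set $J$ of pairs $(i,j)$ with $i\prec_I j$, define a linear map $A$ on $\R^r$ by
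\[
Av=\Bigl(\bigl((\Gamma v)_k\bigr)_{k\in I},\ \bigl(v_i-\epsilon v_j\bigr)_{(i,j)\in J}\Bigr).
\]
The siphon $I$ is \emph{weakly dynamically non-emptiable} if, for some such $\epsilon$ and $J$,
\begin{equation}\label{W}
v\ge0\ \text{ and }\ Av\le0\quad\Longrightarrow\quad Av=0.
\end{equation}
This is the inclusion $\mathcal C(I)\cap\mathcal F_\epsilon(J)\subseteq\ker(I,J,\epsilon)$ of \cite[Definition~3.3]{JS}, written out.

\begin{theorem}\label{main}
Suppose that every critical siphon is weakly dynamically non-emptiable. Then every bounded solution of \eqref{ode} with $x(0)\in\R^m_{>0}$ satisfies $\inf_{t\ge0}x_k(t)>0$ for all $k$.
\end{theorem}

In particular, no such solution has an $\omega$-limit point on the boundary of the orthant, so a system with bounded solutions is persistent. This gives the main theorem of Johnston and Siegel \cite[Theorem~3.5]{JS}, which is stated with the hypothesis on all siphons.

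\section{Previous work and what is new}

Angeli, De Leenheer and Sontag \cite{ADS} proved persistence for conservative networks without critical siphons. For conservative mass-action systems they also allowed critical siphons that are \emph{dynamically non-emptiable}, provided that no two critical deadlocks are nested. Their condition is \eqref{W} with $J$ the set of all pairs $i\prec_I j$ and with the stronger conclusion $v=0$. Johnston and Siegel \cite{JS} weakened this condition to \eqref{W}, replaced conservativity by boundedness, and removed the nesting assumption.

The proof in \cite{JS} is the only earlier proof of their theorem that I know. It rests on four results:
\begin{enumerate}
\item[(i)] Farkas' lemma, which produces a linear Lyapunov function for each siphon;
\item[(ii)] a comparison of reaction rates near compact subsets of a face \cite[Lemma~4]{ADS};
\item[(iii)] the theorem that zero sets of boundary $\omega$-limit points are siphons \cite{And,ADS};
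\item[(iv)] a persistence criterion from a separate paper \cite{SJ}, which combines (iii) with the local Lyapunov functions by induction over the faces of the orthant.
\end{enumerate}

Later persistence results have different hypotheses. Deshpande and Gopalkrishnan \cite{DG} treat networks without drainable siphons. Feliu \cite{Fel} treats positively transverse networks, which are defined by a condition on polytopes of complexes. Proofs of persistence for weakly reversible networks have been announced by Craciun \cite{Cra}, for bounded trajectories, and by OpenAI \cite{OAI}. Theorem~\ref{main} assumes no reversibility. For example, it applies to $X\to2X\to0$, with $J=\{(2,1)\}$ and $\epsilon=1/4$. This network is not weakly reversible, and its siphon is drainable.

\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}, which invokes none of (i)--(iv). It applies \eqref{W} directly to a limit of flux vectors instead of dualizing it. There are therefore no Lyapunov functions to construct or to combine, and only one set of species is ever considered. The only outside facts used are elementary calculus and compactness in $\R^r$. Even the positivity of solutions comes out of the argument. Section~\ref{more} records a stronger statement that the same proof gives.

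\paragraph{Credit for the ingredients.}
A maximal vanishing set is the extremal form of the induction in \cite{SJ}. Feliu uses one, together with last entry times, in \cite[Proposition~2.2]{Fel}. The sign observation in Step~2 is the one behind (iii). Integrated reaction rates are used by Angeli, De Leenheer and Sontag, for instance in \cite[Section~7]{ADS2}. Shortening a least-norm vector along a limiting direction is a standard device in optimization; see \cite{BT}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $[0,T)$ be the largest interval on which all coordinates of $x$ are positive. All times below lie in $[0,T)$. It suffices to show that each $x_k$ has positive infimum there, since continuity then forces $T=\infty$. Suppose not. Choose a nonempty set $I$, maximal under inclusion, such that
\[
h(t)=\sum_{k\in I}x_k(t)
\]
has infimum $0$. For every $\delta\in(0,h(0))$ and every integer $n\ge2$, there are times $s<t$ with
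\begin{equation}\label{descent}
h(s)=\delta,\qquad h(t)=\delta/n,\qquad h\le\delta\ \text{ on }[s,t].
\end{equation}
Indeed, take any $t$ with $h(t)=\delta/n$, and let $s$ be the last earlier time at which $h=\delta$.

\medskip\noindent
\textbf{Step 1: the rates when $h$ is small.}
By maximality, $\inf(h+x_k)>0$ for each $k\notin I$. So whenever $h$ is small enough, the coordinates outside $I$ lie between two positive constants, and $R_i$ is within constant factors of $\prod_{k\in I}x_k^{\alpha_{ik}}$. Since $x_k\le h$ for $k\in I$, at such times:
\begin{enumerate}
\item[(a)] $R_i=O(h)$ if reaction $i$ has a reactant in $I$, and otherwise $R_i$ is bounded away from $0$;
\item[(b)] $R_i/R_j=O(h)$ if $i\prec_I j$.
\end{enumerate}

\noindent
\textbf{Step 2: $I$ is a critical siphon.}
Reactions with a reactant in $I$ contribute $O(h)$ to $\dot h$. Every other reaction $i$ contributes $R_i\sum_{k\in I}\beta_{ik}\ge0$. If one of the latter had a product in $I$, then (a) would give $\dot h>0$ whenever $h$ is small, contradicting \eqref{descent}. So $I$ is a siphon. If it were not critical, some $c^Tx(t)$ would be a positive constant and also $O(h)$, which is impossible.

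\medskip\noindent
\textbf{Step 3: integrate.}
The hypothesis now provides $\epsilon$, $J$ and $A$ satisfying \eqref{W}. By (b), we can fix $\delta\in(0,h(0))$ such that $R_i\le\epsilon R_j$ for all $(i,j)\in J$ whenever $h\le\delta$. Given $n\ge2$, take $s,t$ as in \eqref{descent} and put $v=\int_s^tR(x(\tau))\,d\tau$. The entries of $Av$ indexed by $J$ are at most $0$. Those indexed by $I$ are the numbers $x_k(t)-x_k(s)$. Each of these is at most $\delta/n$, and their sum is $\delta/n-\delta\le-\delta/2$. Hence
\begin{equation}\label{three}
v\ge0,\qquad Av\le\frac{\delta}{n}\,\mathbf 1,\qquad \|Av\|\ge\frac{\delta}{2}.
\end{equation}

\noindent
\textbf{Step 4: halve a shortest solution.}
For each $n\ge2$, the solutions $v\in\R^r$ of \eqref{three} form a nonempty closed set. Let $v^{(n)}$ be one of least norm $\lambda_n$. By the third inequality, the $\lambda_n$ are bounded away from $0$. Along a subsequence, $v^{(n)}/\lambda_n$ converges to some $u\ge0$ with $\|u\|=1$. Dividing the second inequality by $\lambda_n$ and passing to the limit gives $Au\le0$. Thus $Au=0$ by \eqref{W}.

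For large $n$ in the subsequence we have $v^{(n)}/\lambda_n\ge u/2$: this is automatic where $u_i=0$, and follows from convergence where $u_i>0$. Then
\[
v^{(n)}-\tfrac12\lambda_nu
\]
is nonnegative and has the same image under $A$ as $v^{(n)}$, so it solves \eqref{three}. Its norm is the sum of its entries, which is $\lambda_n/2$. This contradicts the choice of $v^{(n)}$. \qed

\section{What else the proof gives}\label{more}

Nothing in this section is needed for Theorem~\ref{main}.

Call a siphon $I$ \emph{drainable} if some $v\ge0$ has $(\Gamma v)_k<0$ for all $k\in I$. This is the notion of \cite{DG}, expressed with fluxes instead of reaction pathways. A drainable siphon is critical, because $c^T\Gamma v<0$ for every nonzero $c\ge0$ supported in $I$.

\begin{theorem}\label{general}
For each $i$, let $a_i\in\R^m_{\ge0}$ have the same support as $\alpha_i$, and define $\prec_I$ using the $a_i$ in place of the $\alpha_i$. Suppose that every drainable siphon is weakly dynamically non-emptiable. Then for every $M>1$ there is $\rho>0$ with the following property.

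Let $0<T\le\infty$, let $\kappa_i:[0,T)\to[1/M,M]$ be measurable, and let $x:[0,T)\to(0,M]^m$ be locally absolutely continuous, with $x(0)\ge\mathbf 1/M$ and
\[
\dot x(t)=\Gamma R(t)\ \text{ almost everywhere},\qquad R_i(t)=\kappa_i(t)\prod_{k=1}^m x_k(t)^{a_{ik}}.
\]
Then $x(t)\ge\rho\mathbf 1$ for all $t\in[0,T)$.
\end{theorem}

\begin{proof}
Fix $M$ and suppose that no such $\rho$ exists. Repeat Section~\ref{proof}, taking each infimum over all admissible $T,\kappa,x$ and all $t\in[0,T)$. Every admissible solution has $h(0)\ge1/M$. So for each $\delta\in(0,1/M)$ and $n\ge2$, some admissible solution satisfies \eqref{descent}.

Step~1 holds with constants common to all these solutions and with $O(h^\theta)$ in place of $O(h)$. Here $\theta$ is the least positive number among $1$, the $a_{ik}$ and the differences $a_{ik}-a_{jk}$. Step~2, with derivatives taken almost everywhere, shows that $I$ is a siphon.

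This siphon is drainable. Indeed, choose a solution and a time $t$ with $h(t)<1/M$. Then $v=\int_0^tR(\tau)\,d\tau$ satisfies $(\Gamma v)_k=x_k(t)-x_k(0)<0$ for all $k\in I$.

So \eqref{W} is available, and Step~3 with $\delta<1/M$ shows that \eqref{three} is solvable for every $n\ge2$. Step~4 uses only \eqref{W} and \eqref{three}, and is unchanged.
\end{proof}

For positive bounded solutions, Theorem~\ref{general} includes the power-law variant mentioned after \cite[Theorem~3.5]{JS}. For the networks considered here, it also includes the criterion of \cite{DG}, which is the case with no drainable siphons.

\paragraph{Non-critical siphons.}
The word ``critical'' in Theorem~\ref{main} does weaken the hypothesis. The 2010 arXiv version of \cite{JS} states in its Theorem~3.4 that every non-critical siphon satisfies \eqref{W}. The argument there covers siphons that \emph{equal} the support of a nonnegative conservation law, but a siphon that merely \emph{contains} such a support can fail \eqref{W}. Consider
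\[
X+Y\to X+Z,\qquad Z\to Y.
\]
Every siphon contains $\{X\}$ or $\{Y,Z\}$, each of which supports a nonnegative conservation law. So no siphon is critical, and Theorem~\ref{main} applies. For the siphon $I=\{X,Z\}$, however, the two reactions are incomparable, so $J=\emptyset$. The vector $v=(0,1)$ then gives $Av=(0,-1)$, violating \eqref{W}. Theorem~\ref{main} covers the Johnston--Siegel theorem whether its hypothesis is imposed on all siphons or only on the critical ones.

\begin{thebibliography}{99}

\bibitem{And} D.~F. Anderson, Global asymptotic stability for a class of nonlinear chemical equations, \emph{SIAM J. Appl. Math.} 68 (2008), 1464--1476.

\bibitem{ADS} D.~Angeli, P.~De Leenheer and E.~D. Sontag, A Petri net approach to the study of persistence in chemical reaction networks, \emph{Math. Biosci.} 210 (2007), 598--618. Result numbers are as cited in \cite{JS}.

\bibitem{ADS2} D.~Angeli, P.~De Leenheer and E.~D. Sontag, On persistence and cascade decompositions of chemical reaction networks, arXiv:0905.1332 (2009).

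\bibitem{BT} D.~P. Bertsekas and P.~Tseng, Set intersection theorems and existence of optimal solutions, \emph{Math. Program.} 110 (2007), 287--314.

\bibitem{Cra} G.~Craciun, Toric differential inclusions and a proof of the global attractor conjecture, arXiv:1501.02860.

\bibitem{DG} A.~Deshpande and M.~Gopalkrishnan, Autocatalysis in reaction networks, \emph{Bull. Math. Biol.} 76 (2014), 2570--2595.

\bibitem{Fel} E.~Feliu, Persistence of bounded trajectories in positively transverse reaction networks, arXiv:2610.11679 (2026).

\bibitem{JS} M.~D. Johnston and D.~Siegel, Weak dynamic non-emptiability and persistence of chemical kinetics systems, arXiv:1009.0720 (2010). Journal version: \emph{SIAM J. Appl. Math.} 71 (2011), 1263--1279. Result numbers refer to the arXiv version.

\bibitem{OAI} OpenAI, Boundedness and persistence of weakly reversible mass-action systems, preprint, 25 September 2026, \texttt{github.com/openai/math}.

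\bibitem{SJ} D.~Siegel and M.~D. Johnston, A stratum approach to global stability of complex balanced systems, arXiv:1008.1622 (2010).

\end{thebibliography}

\end{document}
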